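\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}{Question}
\newtheorem{exam}{Example}

\newcommand{\ctm}{\mathfrak{c}}
\newcommand{\dom}{\mathfrak{d}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\nonM}{\operatorname{non}(\mathcal{M})}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{Starcompact MetaLindel\"of Spaces and Moore Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space $X$ is \emph{starcompact} if every open cover $\U$ has a finite subfamily $\F$ with $\St(\bigcup\F,\U)=X$. We prove in ZFC that a starcompact Tychonoff space is compact if it is submetaLindel\"of or a $D$-space. In particular, starcompact Tychonoff Moore spaces are compact, which answers, for Tychonoff spaces, a question of van Douwen, Reed, Roscoe and Tree. Complete regularity is needed in the general theorem: there is, in ZFC, a regular starcompact metaLindel\"of $D$-space which is not compact. A non-compact starcompact Moore space can exist only if $\omega^{\omega_1}$ has cofinality less than $\ctm$.
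\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a space (all spaces are regular and $T_1$), $\U$ an open cover and $A$ a subset. The \emph{star} of $A$ is $\St(A,\U)=\bigcup\{U\in\U : U\cap A\neq\emptyset\}$. Then $X$ is \emph{starcompact} if every open cover $\U$ has a finite subfamily $\F$ such that $\St(\bigcup\F,\U)=X$. This property is called `$1$-starcompact' in \cite{DRRT} and `$1\frac12$-starcompact' in \cite{Mat}. Countably compact spaces are starcompact, and starcompact spaces are pseudocompact.

Countable compactness and pseudocompactness react very differently to covering properties. A countably compact space is compact if it is submetaLindel\"of \cite{Aull} or a $D$-space. A pseudocompact Tychonoff space is compact if it is metacompact, by a theorem of Scott \cite{Scott} and Watson \cite{Wat}. But it need not be compact if it is a Moore space, as Mr\'owka's space $\Psi$ shows, nor if it has a point-countable base, as Shakhmatov showed \cite{Shak}. So one asks whether a starcompact space must be compact if it is (i) a Moore space, or (ii) metaLindel\"of.

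Problem (i) comes from the 1991 paper of van Douwen, Reed, Roscoe and Tree \cite{DRRT}. They proved that a starcompact space has no infinite closed discrete subset as large as its weight. They deduced that the weight of a non-compact starcompact Moore space has countable cofinality, and that there is no such space if $\mathfrak{b}=\ctm$. Whether the set-theoretic hypothesis can be removed was left open. See Matveev's survey \cite{Mat} for background. To our knowledge both (i) and (ii) have remained open, even for Tychonoff spaces.

Here we show (Theorem~\ref{main}) that a starcompact Tychonoff space is compact if it is submetaLindel\"of or a $D$-space. So for Tychonoff spaces both problems have a positive answer in ZFC. The difficulty with singular cardinals is avoided by counting the sizes of subcovers instead of the weight. In these spaces, shrinking a cover that has no finite subcover strictly increases the least size of a subcover, and complete regularity then yields an infinite descending sequence of cardinals. We also construct, in ZFC, a non-compact starcompact metaLindel\"of $D$-space which is regular, and completely regular at all points but one (Example~\ref{ex}). This settles (ii) completely.

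We do not decide (i) in ZFC for Moore spaces which are not Tychonoff. We do show (Theorem~\ref{moore}) that the weight $\kappa\le\ctm$ of a counterexample must exceed the cofinality of the directed set $\omega^\lambda$ for every infinite $\lambda<\kappa$. It follows (Theorem~\ref{cons}) that $\mathfrak{b}=\ctm$ can be replaced by either of the weaker assumptions $\cof(\omega^{\omega_1})\ge\ctm$ and $\nonM<\dom^{+\omega}$.

\section{Preliminaries}

\subsection{Directed Sets}

For a set $I$, order $\omega^I$ pointwise, and write $\cof(\omega^I)$ for the least size of a cofinal subset. Thus $\cof(\omega^\omega)=\dom$, and $\cof(\omega^\lambda)$ is non-decreasing in $\lambda$. As usual, $\nonM$ is the least size of a non-meager subset of the Cantor set. For a finite binary sequence $s$, write $[s]$ for the set of its extensions in $2^\omega$.

The next result is used only in Theorem~\ref{cons}.

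\begin{prop}\label{cof}
If $\lambda\ge\max\{\dom,\nonM\}$ then $\cof(\omega^\lambda)\ge\ctm$.
\end{prop}

\begin{proof}
Fix a cofinal $\mathcal{D}\subseteq\omega^\omega$ of size $\dom$, consisting of positive functions. For $g$ in $\mathcal{D}$, the product $Z_g=\prod_n 2^{g(n)}$ is a Cantor set. Fix a non-meager $T_g\subseteq Z_g$ of size $\nonM$. Let $I=\bigcup\{T_g : g\in\mathcal{D}\}$, so $|I|\le\lambda$. For $y$ in $I$ put $O_y=\bigcup_n[y(n)]$. For $r$ in $2^\omega$ define $f_r\in\omega^I$ by letting $f_r(y)$ be the least $n$ with $r\in[y(n)]$, or $0$ if there is none. It suffices to show that each $f$ in $\omega^I$ bounds $f_r$ for only countably many $r$.

Suppose $R=\{r : f_r\le f\}$ is uncountable, and take a non-empty perfect $P\subseteq\cl{R}$. For $y$ in $I$, the set $R\cap O_y$ lies in the clopen set $C_y=\bigcup_{n\le f(y)}[y(n)]$. As $O_y$ is open, $\cl{R}\cap O_y\subseteq\cl{R\cap O_y}\subseteq C_y$. Hence $P\cap O_y=P\cap C_y$ is closed.

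Let $\mu$ be an atomless Borel probability measure concentrated on $P$. Pick $g$ in $\mathcal{D}$ such that $\mu([s])\le 2^{-n-2}$ whenever $s$ has length $g(n)$. Then $\mu(O_y)\le 1/2$, and so $P\not\subseteq O_y$, for every $y$ in $T_g$. On the other hand, if $[s]$ meets $P$ then the set of $y$ in $Z_g$ such that some $[y(n)]$ meets $P\cap[s]$ is open and dense. Some $y$ in $T_g$ lies in all of these sets. Now $P\cap O_y$ is a closed, dense, proper subset of $P$, which is impossible.
\end{proof}

\subsection{Topology}

A space $X$ is a \emph{$D$-space} \cite{DP} if, whenever each point $x$ is assigned an open neighborhood $\phi(x)$, there is a closed discrete set $D$ with $X=\bigcup\{\phi(x) : x\in D\}$. It is \emph{metaLindel\"of} if every open cover has a point-countable open refinement. It is \emph{submetaLindel\"of} if every open cover has a sequence of open refinements $\V_n$, each covering $X$, such that every point lies in only countably many members of some $\V_n$.

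A \emph{development} is a sequence of open covers $\G_n$ such that the sets $\St(\{x\},\G_n)$ form a local base at each point $x$. A \emph{Moore space} is a space with a development. Moore spaces are subparacompact, hence submetaLindel\"of, and compact Moore spaces are metrizable. A space is \emph{feebly compact} if every locally finite family of non-empty open sets is finite. Feebly compact regular spaces are Baire.

For an open cover $\U$, let $\ell(\U)$ be the least size of a subcover. An open cover $\W$ \emph{strongly refines} $\U$ if the closure of each member of $\W$ is contained in a member of $\U$. In that case $\ell(\W)\ge\ell(\U)$.

Say that $X$ \emph{has discrete witnesses} if, for every open cover $\U$ such that $\theta=|\U|=\ell(\U)$ is infinite, there is a closed discrete set $E$ with $|E\setminus\bigcup\F|\ge\theta$ for all finite $\F\subseteq\U$. This is the only consequence of the covering properties that the main theorem uses.

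\subsection{Basic Results}

\subsubsection{Closed Discrete Sets in Starcompact Spaces}

The next two lemmas are the diagonal argument of \cite{DRRT}, stated for a cover rather than a base.

\begin{lemma}\label{meet}
Let $X$ be starcompact, $\W$ an open cover, and $E$ a closed discrete set. Let $G_e$ be an open neighborhood of $e$, for each $e$ in $E$. Then there is a finite $\F\subseteq\W$ such that $\bigcup\F$ meets every $G_e$.
\end{lemma}

\begin{proof}
Shrinking $G_e$, we may suppose that it lies in a member of $\W$ and that $G_e\cap E=\{e\}$. Then $\G=\{W\setminus E : W\in\W\}\cup\{G_e : e\in E\}$ is an open cover refining $\W$. So there is a finite $\F\subseteq\W$ with $\St(\bigcup\F,\G)=X$. The only member of $\G$ containing $e$ is $G_e$, so $G_e$ meets $\bigcup\F$.
\end{proof}

\begin{lemma}\label{diag}
Let $\theta$ be an infinite cardinal, $\W$ an open cover of $X$ with $|\W|\le\theta$, and $E$ a closed discrete set. If $|E\setminus\cl{\bigcup\F}|\ge\theta$ for every finite $\F\subseteq\W$, then $X$ is not starcompact.
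\end{lemma}

\begin{proof}
There are at most $\theta$ finite subfamilies $\F$ of $\W$, so we can choose distinct points $e_\F\in E\setminus\cl{\bigcup\F}$. Give $e_\F$ the neighborhood $X\setminus\cl{\bigcup\F}$, and every other point of $E$ the neighborhood $X$. Then the conclusion of Lemma~\ref{meet} fails.
\end{proof}

\subsubsection{Spaces with Discrete Witnesses}

In the next two proofs $\U=\{U_\alpha : \alpha<\theta\}$ is an open cover with $\ell(\U)=\theta\ge\omega$.

\begin{lemma}\label{D}
Every $D$-space has discrete witnesses.
\end{lemma}

\begin{proof}
Let $\alpha(x)$ be least such that $x\in U_{\alpha(x)}$. Take a closed discrete $E$ with $X=\bigcup\{U_{\alpha(e)} : e\in E\}$. Then $\{\alpha(e) : e\in E\}$ has size $\theta$. So for each $\beta<\theta$ there are at least $\theta$ points $e$ of $E$ with $\alpha(e)>\beta$, and these all lie outside $\bigcup_{\alpha\le\beta}U_\alpha$.
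\end{proof}

The following proof adapts the familiar argument of Aquaro, as extended in \cite{Aull}.

\begin{lemma}\label{sml}
Every submetaLindel\"of space has discrete witnesses.
\end{lemma}

\begin{proof}
If $\theta=\omega$, pick $e_n\notin U_0\cup\dots\cup U_n$. Each $U_m$ contains $e_n$ for only finitely many $n$, so $E=\{e_n : n<\omega\}$ is as required.

Suppose $\theta$ is uncountable. Take refinements $\V_n$ of $\U$ as in the definition, and let $X_n$ be the set of points lying in only countably many members of $\V_n$. We first observe the following.
\begin{itemize}
\item[($\star$)] Let $\omega<\mu\le\theta$ be a cardinal, and let $A\subseteq X_n$ be a set not covered by fewer than $\mu$ members of $\U$. Then there are distinct points $e_\alpha\in A\setminus\bigcup_{\beta\le\alpha}U_\beta$, for $\alpha<\mu$, which form a closed discrete set.
\end{itemize}
Indeed, choose $e_\alpha$ in $A$ outside $\bigcup_{\beta\le\alpha}U_\beta\cup\St(\{e_\beta : \beta<\alpha\},\V_n)$. This is possible because the excluded set is covered by at most $|\alpha|+\omega<\mu$ members of $\U$. No member of the cover $\V_n$ contains two of the chosen points, and ($\star$) follows.

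\textbf{Case 1:} Some $X_n$ is not covered by fewer than $\theta$ members of $\U$. Apply ($\star$) with $A=X_n$ and $\mu=\theta$.

\textbf{Case 2:} Each $X_n$ is covered by fewer than $\theta$ members of $\U$. Then $\theta$ has countable cofinality. Fix uncountable cardinals $\theta_k<\theta$ increasing to $\theta$. Choose increasing subfamilies $\U_k$ of $\U$, each of size less than $\theta$, such that $\U_k$ covers $X_k$ and contains $\{U_\beta : \beta<\theta_k\}$. The set $A_k=X\setminus\bigcup\U_k$ is not covered by fewer than $\theta$ members of $\U$. So for some $n$ the set $A_k\cap X_n$ is not covered by fewer than $\theta_k$ members. By ($\star$) there is a closed discrete $E_k\subseteq A_k$ of size $\theta_k$.

The open sets $\bigcup\U_m$ cover $X$, and $\bigcup\U_m$ misses $E_k$ for all $k\ge m$. Hence $E=\bigcup_k E_k$ is closed discrete. A finite $\F\subseteq\U$ is contained in some $\U_m$, and then $E\setminus\bigcup\F$ contains $\bigcup_{k\ge m}E_k$, which has size $\theta$.
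\end{proof}

\subsubsection{Moore Spaces}

The next lemma is known (see \cite{DRRT}). We include the short proof.

\begin{lemma}\label{sep}
A starcompact Moore space is separable, and so has weight at most $\ctm$.
\end{lemma}

\begin{proof}
Let $X$ be starcompact with development $(\G_n)_n$. Suppose $(O_k)_k$ is a locally finite sequence of non-empty open sets, and pick $e_k\in O_k$. Lemma~\ref{diag}, applied to $E=\{e_k : k<\omega\}$ and the cover by the sets $X\setminus\cl{\bigcup_{k\ge n}O_k}$, gives a contradiction. So $X$ is feebly compact, and hence Baire.

A non-empty open set $O$ is the union of the closed sets $O^{(n)}=X\setminus\St(X\setminus O,\G_n)$, so one of these has non-empty interior. For fixed $n$, as $O$ runs through a pairwise disjoint family, the sets $O^{(n)}$ form a discrete family. By feeble compactness, then, $X$ is ccc. So each $\G_n$ has a countable subfamily $\G_n'$ with dense union. The set $\bigcap_n\bigcup\G_n'$ is dense, and $\bigcup_n\G_n'$ contains a local base at each of its points. Thus $X$ has a dense second countable subspace.
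\end{proof}

\subsection{A Useful Construction}\label{constr}

Let $\Theta$ be an infinite cardinal, and let $K=\Theta^{\le\omega}$ be the set of all sequences in $\Theta$ of length at most $\omega$. For a finite sequence $s$ in $\Theta$, we now write $[s]=\{x\in K : s\subseteq x\}$. Give $K$ the topology generated by these \emph{cones} and their complements. Identifying $x$ with the set of its finite initial segments embeds $K$ as a closed subspace of a Cantor cube, so $K$ is compact and Hausdorff. The clopen sets
\[ B(s,F)=[s]\setminus\bigcup_{\xi\in F}[s^\frown\xi], \qquad s\in\Theta^{<\omega},\ F\subseteq\Theta \text{ finite}, \]
form a base. At a point other than $\emptyset$ we need only those with $s\neq\emptyset$.

Now let $H$ be an infinite set, and take $\Theta=(2^{|H|})^+$. The sets $\{h\}\times K$ are the \emph{cells} of $H\times K$, and the point $h^*=(h,\emptyset)$ is the \emph{root} of its cell. Call $E\subseteq H\times\Theta^{<\omega}$ \emph{thin} if it meets every cell in a non-empty finite set. For thin $E$ and $\xi<\Theta$, define
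\[ A(E,\xi)=\bigcup\{\{h\}\times[s^\frown\xi] : (h,s)\in E\}. \]
This set contains no roots, and it meets each cell in a non-empty finite union of cones.

In the next proof each new set receives a fresh label, which keeps the family point-countable. The device is familiar from Reznichenko's constructions of pseudocompact subspaces of $\Sigma$-products.

\begin{lemma}\label{family}
There is an infinite family $\A=\A(H)$ of sets of the form $A(E,\xi)$ such that:

(i) the intersection of two distinct members of $\A$ meets only finitely many cells,

(ii) $\A$ is point-countable, and

(iii) if a thin set $E$ has finite intersection with every member of $\A$, then $A(E,\xi)\in\A$ for $\Theta$ many $\xi$.
\end{lemma}

\begin{proof}
As $\Theta^{|H|}=\Theta$, we can list the thin sets as $E_\alpha$, for $\alpha<\Theta$, each appearing $\Theta$ times. As $\Theta$ is regular, there is a strictly increasing sequence of ordinals $\xi_\alpha<\Theta$ such that $\xi_\alpha$ exceeds every term of every sequence occurring in $\bigcup_{\beta\le\alpha}E_\beta$. Put $A_\alpha=A(E_\alpha,\xi_\alpha)$. Recursively, \emph{accept} $\alpha$ if $E_\alpha\cap A_\beta$ is finite for all accepted $\beta<\alpha$. Let $\A=\{A_\alpha : \alpha\text{ is accepted}\}$.

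For (i), suppose $\beta<\alpha$ are accepted and $A_\alpha\cap A_\beta$ meets the cell of $h$. Then there are $(h,s)\in E_\alpha$ and $(h,t)\in E_\beta$ such that one of $s^\frown\xi_\alpha$ and $t^\frown\xi_\beta$ extends the other. Since $\xi_\alpha$ does not occur in $t^\frown\xi_\beta$, we must have $t^\frown\xi_\beta\subseteq s$. So $(h,s)$ lies in the finite set $E_\alpha\cap A_\beta$, and this leaves only finitely many possibilities for $h$.

For (ii), note that if $(h,x)\in A_\alpha$ then $\xi_\alpha$ is a term of $x$. For (iii), note that every $\alpha$ with $E_\alpha=E$ is accepted. Finally, (iii) applies to the set of all roots, so $\A$ is infinite.
\end{proof}

\section{Main Results}

\subsection{Tychonoff Spaces}

The following proposition carries the main idea. It does not need complete regularity.

\begin{prop}\label{strict}
Let $X$ be a starcompact space with discrete witnesses. If an open cover $\W$ strongly refines an open cover $\U$, and $\ell(\U)$ is infinite, then $\ell(\W)>\ell(\U)$.
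\end{prop}

\begin{proof}
If not, then $\ell(\W)=\ell(\U)=\theta$, say. Take a subcover $\W'$ of $\W$ of size $\theta$. For each $W$ in $\W'$ pick $U_W$ in $\U$ containing $\cl{W}$. Then $\U'=\{U_W : W\in\W'\}$ is a subcover of $\U$, so $|\U'|=\ell(\U')=\theta$. Let $E$ be a closed discrete set with at least $\theta$ points outside every finite union of members of $\U'$. For finite $\F\subseteq\W'$ we have $\cl{\bigcup\F}\subseteq\bigcup\{U_W : W\in\F\}$, and so $|E\setminus\cl{\bigcup\F}|\ge\theta$. This contradicts Lemma~\ref{diag}.
\end{proof}

\begin{theorem}\label{main}
For a starcompact Tychonoff space $X$ the following are equivalent:

(i) $X$ is compact,

(ii) $X$ is a $D$-space,

(iii) $X$ is submetaLindel\"of, and

(iv) $X$ has discrete witnesses.
\end{theorem}

\begin{proof}
Clearly (i) implies both (ii) and (iii). Each of these implies (iv), by Lemmas~\ref{D} and~\ref{sml}.

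Assume (iv), and suppose $\mathcal{O}$ is an open cover with no finite subcover. For each $x$ in $X$ choose a continuous $f_x:X\to[0,1]$ such that $f_x(x)=1$ and $f_x$ vanishes outside some member of $\mathcal{O}$. For $n\ge1$ let
\[ \U_n=\{f_x^{-1}((2^{-n},1]) : x\in X\}. \]
Each $\U_n$ is an open cover refining $\mathcal{O}$, so $\ell(\U_n)$ is infinite. Also $\U_n$ strongly refines $\U_{n+1}$. Proposition~\ref{strict} now gives
\[ \ell(\U_1)>\ell(\U_2)>\ell(\U_3)>\cdots, \]
an infinite descending sequence of cardinals. So (i) holds.
\end{proof}

Moore spaces and spaces with a point-countable base are submetaLindel\"of, and a compact space of either kind is metrizable (for the latter see \cite{Mis}). We deduce:

\begin{theorem}\label{metr}
A starcompact Tychonoff space which is a Moore space, or has a point-countable base, is compact and metrizable.
\end{theorem}

The spaces of Mr\'owka and Shakhmatov mentioned in the Introduction show that in neither case can `starcompact' be weakened to `pseudocompact'.

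\subsection{Regular Spaces}

Regularity lets us shrink a cover repeatedly, but not enlarge it repeatedly. So for regular spaces Proposition~\ref{strict} gives only an increasing sequence of cardinals. The next example shows that this really occurs. As in Tychonoff's corkscrew and Jones's machine \cite{Jones}, we join infinitely many pieces in a chain and add a point at the end. Here each piece is larger than the one before.

\begin{exam}\label{ex}
There is a regular starcompact metaLindel\"of $D$-space $X$ which is not compact. Moreover, every point of $X$ but one has a compact open neighborhood.
\end{exam}

\begin{proof}
Let $H_0=\omega$. Given $H_n$, let $\Theta_n$ and $K_n$ be as in Section~\ref{constr}, put $Y_n=H_n\times K_n$, and let $H_{n+1}=\A(H_n)$. So each $h$ in $H_{n+1}$ is a subset of $Y_n$, and also indexes a cell of $Y_{n+1}$. Let $X$ be the disjoint union of the $Y_n$ and one further point, $\infty$. Basic neighborhoods are as follows.
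\begin{itemize}
\item[(a)] At a point $(h,x)$ which is not a root: the sets $\{h\}\times B(s,F)$ containing it, with $s\ne\emptyset$.
\item[(b)] At a root $h^*$ of $Y_0$: the sets $\{h\}\times B(\emptyset,F)$.
\item[(c)] At a root $h^*$ of $Y_{n+1}$: the sets $(\{h\}\times B(\emptyset,F))\cup(h\setminus(S\times K_n))$, with $S\subseteq H_n$ finite.
\item[(d)] At $\infty$: the sets $N_m$ consisting of $\infty$, all $Y_n$ for $n>m$, and all points of $Y_m$ other than the roots.
\end{itemize}
Members of $H_{n+1}$ contain no roots, so all of these sets are open. Each cell of $Y_n$ is homeomorphic to $K_n$.

\textbf{Regularity.} For $h$ in $H_0$ let $C(h)$ be the cell of $h$. For $h$ in $H_n$, where $n\ge1$, let $C(h)=(\{h\}\times K_n)\cup h$. In the latter case $h\cup\{h^*\}$ is the one-point compactification of a topological sum of compact Hausdorff spaces, and it is attached to the cell at $h^*$. So each $C(h)$ is open, compact and Hausdorff.

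We check that $C(h)$ is closed, where $h\in H_n$. It misses $N_{n+1}$. It meets every cell in a closed set, so every non-root of any $Y_k$ outside $C(h)$ has a neighborhood missing $C(h)$. For the same reason, so does every root of $Y_{n-1}$. For a root of $Y_n$ other than $h^*$, use Lemma~\ref{family}(i) if $n\ge1$, and its own cell if $n=0$. For a root of $Y_{n+1}$, take $S=\{h\}$ in (c). Basic neighborhoods of all other roots miss $C(h)$.

Hence every point other than $\infty$ has a local base of clopen sets, and $X$ is $T_1$. As $Y_0\cup\dots\cup Y_m$ is open, $\cl{N_{m+1}}\subseteq N_m$. So $X$ is regular.

\textbf{Covering properties.} Each $C(h)$ contains exactly one root. So for every $m$, the set $D_m$ consisting of $\infty$ and the roots of $Y_0,\dots,Y_m$ is infinite, closed and discrete. In particular $X$ is not compact.

By Lemma~\ref{family}(ii), the sets $C(h)$ form a point-countable cover of $X\setminus\{\infty\}$. Given an open cover of $X$, cover each $C(h)$ by finitely many of its members and intersect these with $C(h)$. Adding one member containing $\infty$ gives a point-countable open refinement. So $X$ is metaLindel\"of.

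Given a neighborhood assignment $\phi$, pick $m$ with $N_m\subseteq\phi(\infty)$. The closed set $R=X\setminus\bigcup\{\phi(x) : x\in D_m\}$ contains neither $\infty$ nor any root. So it is the topological sum of its intersections with the cells, and these are compact. From each of them choose finitely many points whose assigned neighborhoods cover it. The chosen points, together with $D_m$, form a closed discrete set whose assigned neighborhoods cover $X$. So $X$ is a $D$-space.

\textbf{Starcompactness.} Given an open cover, choose for each point $p$ a basic neighborhood $B_p$ contained in one of its members. Say $B_\infty=N_m$. It suffices to find a subfamily $\mathcal{B}$ of $\{B_p : p\in X\}$ which covers $X$, and finitely many sets $B_p$ whose union meets every member of $\mathcal{B}$.

Fix $n\le m$, and let
\[ Z_n=Y_n\setminus\bigcup\{B_{g^*} : g\in H_{n+1}\}. \]
From each cell we have removed a union of cones $[s]$ with $s\neq\emptyset$. So $Z_n$ contains all the roots of $Y_n$, it meets each cell in a compact set, and if $(h,x)\in Z_n$ and $s\subseteq x$ then $(h,s)\in Z_n$. Choose $P_n\subseteq Z_n$, containing all the roots and finite in each cell, such that $Z_n\subseteq\bigcup\{B_p : p\in P_n\}$.

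For $p=(h,x)$ in $P_n$ write $B_p\cap Y_n=\{h\}\times B(s_p,F_p)$. Then $s_p\subseteq x$. So the set $E_n$ of all these pairs $(h,s_p)$ is thin and is contained in $Z_n$. By (c), each $g$ in $H_{n+1}$ meets $Z_n$ in only finitely many cells, and so $g\cap E_n$ is finite. Since $|P_n|=|H_n|<\Theta_n$, Lemma~\ref{family}(iii) provides a $\xi$ outside $\bigcup\{F_p : p\in P_n\}$ such that $g_n=A(E_n,\xi)$ belongs to $H_{n+1}$.

For every $p=(h,x)$ in $P_n$, the set $\{h\}\times[{s_p}^\frown\xi]$ is contained in both $B_p$ and $g_n$. The neighborhood $B_{g_n^*}$ contains all of $g_n$ outside finitely many cells. So it meets $B_p$ for all $p$ in $P_n$ outside a finite set $Q_n$.

Let $\mathcal{B}=\{B_\infty\}\cup\{B_p : p\in P_0\cup\dots\cup P_m\}$. This family covers $N_m$ and $Z_0,\dots,Z_m$, and so it covers $Y_m$. For $n<m$ it also covers $Y_n\setminus Z_n$, because $P_{n+1}$ contains all the roots of $Y_{n+1}$. Thus $\mathcal{B}$ covers $X$. Every member of $\mathcal{B}$ meets one of the finitely many sets $B_\infty$, $B_{g_n^*}$ and $B_q$, where $n\le m$ and $q\in Q_n$.
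\end{proof}

Example~\ref{ex} is not first countable, so it does not bear on Theorem~\ref{metr}.

\begin{ques}
Is every regular starcompact space with a point-countable base compact?
\end{ques}

\subsection{Moore Spaces Without Complete Regularity}

A Moore space behaving like Example~\ref{ex} would have to fit all of its growth below the continuum. We make this precise. The case $\lambda=\omega$ of the next theorem is essentially the reason that $\mathfrak{b}=\ctm$ suffices in \cite{DRRT}, and the countable cofinality of $\kappa$ was also proved there.

\begin{theorem}\label{moore}
Let $X$ be a non-compact starcompact Moore space of weight $\kappa$. Then $\omega<\kappa\le\ctm$, the cofinality of $\kappa$ is countable, and $\cof(\omega^\lambda)<\kappa$ for every infinite $\lambda<\kappa$.
\end{theorem}

\begin{proof}
We have $\kappa\le\ctm$ by Lemma~\ref{sep}, and $X$ has discrete witnesses by Lemma~\ref{sml}. By regularity every open cover $\U$ has a strong refinement $\W$. If $\ell(\U)$ is infinite, then Proposition~\ref{strict} gives $\ell(\U)<\ell(\W)\le\kappa$. As $X$ is not compact, it follows that $\kappa>\omega$, and that $\ell(\U)<\kappa$ for every open cover $\U$.

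Let $(\G_n)_n$ be a development. Taking a subcover of each $\G_n$ yields a base. So $\kappa=\sup_n\ell(\G_n)$, and $\kappa$ has countable cofinality.

Fix an infinite $\lambda<\kappa$, and pick $n$ with $\ell(\G_n)\ge\lambda$. Applying the definition of discrete witnesses to a smallest subcover of $\G_n$, we obtain a closed discrete set $E$ of size $\lambda$. For each $e$ in $E$ fix a decreasing open local base $\{G(e,k) : k<\omega\}$. Take an open cover $\W$ such that the closure of each member contains at most one point of $E$. Passing to a subcover, we may suppose $|\W|<\kappa$.

For finite $\F\subseteq\W$ and $e$ in $E\setminus\cl{\bigcup\F}$, let $g_\F(e)$ be the least $k$ such that $G(e,k)$ misses $\bigcup\F$. This defines $g_\F$ at all but finitely many points of $E$. So the set $\mathcal{D}$ of all members of $\omega^E$ which extend some $g_\F$ has size at most $|\W|+\omega<\kappa$.

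Take any $f$ in $\omega^E$. By Lemma~\ref{meet} there is a finite $\F\subseteq\W$ such that $\bigcup\F$ meets every $G(e,f(e))$. Then $f(e)<g_\F(e)$ wherever the latter is defined, so some extension of $g_\F$ bounds $f$. Thus $\mathcal{D}$ is cofinal in $\omega^E$.
\end{proof}

\begin{theorem}\label{cons}
Every starcompact Moore space is compact and metrizable provided either (i) $\cof(\omega^{\omega_1})\ge\ctm$, or (ii) $\nonM<\dom^{+\omega}$.
\end{theorem}

\begin{proof}
Let $\kappa$ be the weight of a counterexample. By Theorem~\ref{moore} it is an uncountable limit cardinal, so $\omega_1<\kappa$ and $\cof(\omega^{\omega_1})<\kappa\le\ctm$. Hence (i) fails.

Also $\dom=\cof(\omega^\omega)<\kappa$, and so $\dom^{+\omega}\le\kappa$. If (ii) held, then $\lambda=\max\{\dom,\nonM\}$ would be less than $\kappa$. Theorem~\ref{moore} would then give $\cof(\omega^\lambda)<\ctm$, contrary to Proposition~\ref{cof}.
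\end{proof}

Jech and Prikry \cite{JP} studied whether $\cof(\omega^{\omega_1})$ can be less than $2^{\omega_1}$. A non-compact starcompact Moore space needs much more than that, and we know of no model which meets the requirements of Theorem~\ref{moore}. A negative answer to the following question would remove `Tychonoff' from the Moore space case of Theorem~\ref{metr}.

\begin{ques}
Is it consistent that there is an uncountable $\kappa\le\ctm$ of countable cofinality such that $\cof(\omega^\lambda)<\kappa$ for all infinite $\lambda<\kappa$?
\end{ques}

\end{document}
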